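\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}

\numberwithin{equation}{section}

\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}

\title{The running time of bootstrap percolation for tight cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a fixed $r$-uniform hypergraph $H$, each round of the \emph{$H$-bootstrap percolation process} adds to an $r$-uniform hypergraph all the edges that create a new copy of $H$. We study the largest number $M_H(n)$ of rounds for which this can continue on $n$ vertices, when $H$ is the tight cycle $C_k^r$ of length $k$ and uniformity $r\geq 3$. For graph cycles the answer is known to be logarithmic in $n$. We show that tight cycles are far slower: $M_{C_k^r}(n)$ has the largest possible order $n^r$ if and only if $r$ does not divide $k$. When $r$ divides $k$ the running time still exceeds $n^{r-1}$ by a power of $n$, and we locate the exponent of this power up to a factor logarithmic in $k$. In the first divisible case we find the exact exponent, proving that $M_{C_6^3}(n)=n^{5/2-o(1)}$.
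\end{abstract}

\maketitle

\section{Introduction}
Let $H$ and $G$ be $r$-uniform hypergraphs ($r$\emph{-graphs} for short), and write $n_H(G)$ for the number of copies of $H$ in $G$. The $H$\emph{-bootstrap percolation process}, or $H$\emph{-process}, on $G$ goes back to work of Bollob\'as \cite{Bol} on weak saturation. It is the sequence $(G_i)_{i\geq 0}$ of $r$-graphs on $V(G)$ in which $G_0:=G$ and
\[
E(G_{i}):=E(G_{i-1})\cup\left\{e\in\binom{V(G)}{r}: n_H(G_{i-1}+e)>n_H(G_{i-1})\right\}
\]
for $i\geq 1$. One thinks of the edges of $G$ as infected, and of an $r$-set as catching the infection once it is the last healthy edge in a copy of $H$. This makes the process a monotone cellular automaton, a viewpoint developed for random starting graphs by Balogh, Bollob\'as and Morris \cite{BBM}.

\subsection{Maximum running times}
Since edges are never removed, the process eventually stops changing. Its \emph{running time} is $\tau_H(G):=\min\{t\geq 0:G_t=G_{t+1}\}$, and Bollob\'as (see \cite{BPRS}) asked how large this can be.

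\begin{dfn}
The \emph{maximum running time} $M_H(n)$ is the largest value of $\tau_H(G)$ among all $r$-graphs $G$ on $n$ vertices.
\end{dfn}

Every round adds an edge, so $M_H(n)\leq\binom nr$. For graphs, the question was first studied for cliques. Bollob\'as, Przykucki, Riordan and Sahasrabudhe \cite{BPRS} and Matzke \cite{Mat} proved that $M_{K_4}(n)=n-3$, and Balogh, Kronenberg, Pokrovskiy and Szab\'o \cite{BKPS} proved that $M_{K_k}(n)=\Theta(n^2)$ for $k\geq 6$. Cycles lie near the other extreme. Fabian, Morris and Szab\'o \cite{FMS1} determined $M_{C_k}(n)$ exactly for large $n$, and it equals $\log_{k-1}n+O(1)$. We refer to their survey \cite{FMSsurvey} for many further families of graphs.

Much less is known when $r\geq 3$. The complete $r$-graph $K_k^r$ has maximum running time $\Theta(n^r)$. This is due to Noel and Ranganathan \cite{NR} for $k\geq r+2$, and to Espuny D\'iaz, Janzer, Kronenberg and Lada \cite{EJKL} and, independently, Hartarsky and Lichev \cite{HL} for $k=r+1$. The authors of \cite{EJKL} also treated $K_4^3$ and $K_5^3$ with an edge removed, and proposed the study of other non-complete hypergraphs. Liu, Sch\"ulke and Zhang \cite{LSZ} subsequently showed that extensions of graphs have bounded running time. Liu, Nie, Piga and Sch\"ulke \cite{LNPS} proved the general bound
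\begin{equation}\label{eq:LNPS}
M_H(n)\leq(\pi(H-e)+o(1))\binom nr\qquad\text{for every }e\in E(H),
\end{equation}
where $\pi$ denotes the Tur\'an density.

\subsection{Bootstrap percolation for tight cycles}
For $k>r$, the \emph{tight cycle} $C_k^r$ has $k$ cyclically ordered vertices, and its edges are the sets of $r$ consecutive vertices. Thus $C_k^2=C_k$ has logarithmic running time, whilst $C_{r+1}^r=K_{r+1}^r$ is as slow as possible for $r\geq3$. To our knowledge, the order of the running time was not known for any other tight cycle. Our first result identifies exactly which of them attain the order of the trivial upper bound.

\begin{thm}\label{thm:main}
Let $k>r\geq 3$. Then $M_{C_k^r}(n)=\Theta(n^r)$ if and only if $r$ does not divide $k$.
\end{thm}

The contrast with graphs has a simple source. Deleting an edge from a graph cycle leaves a path, and paths cannot be avoided. Deleting an edge from $C_k^r$ leaves a tight path whose two ends still share $r-2$ vertices. If $r\nmid k$, this prevents it from appearing in any $r$-partite $r$-graph, so a dense set of infected edges can build up without speeding up the process.

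When $r$ divides $k$ the cycle is itself $r$-partite and this mechanism is lost. The process can nevertheless be polynomially slower than $n^{r-1}$.

\begin{thm}\label{thm:divisible}
Let $k>r\geq 3$ and suppose that $r$ divides $k$. Then
\[
\Omega\left(n^{r-1+\frac{r-2}{k-2}}\right)\leq M_{C_k^r}(n)\leq O\left(n^{r-1+\frac{2(r-1)^2\log(k/r)}{k}}\right).
\]
\end{thm}

Our contribution here is the lower bound. The upper bound follows by combining an argument from \cite{FMS3} with a recent theorem of Fang \cite{Fang} on the Tur\'an number of $C_k^r$. A conjecture of Conlon on this Tur\'an number (see \cite{Fang}) would remove the logarithm and give $M_{C_k^r}(n)=n^{r-1+\Theta_r(1/k)}$.

The first divisible case is $C_6^3$, for which the lower bound above is $n^{9/4}$. Our last result determines the correct exponent for this cycle. Its proof does not use any Tur\'an bound for tight cycles.

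\begin{thm}\label{thm:six}
We have
\[
n^{5/2}e^{-O(\sqrt{\log n})}\leq M_{C_6^3}(n)\leq(1+o(1))n^{5/2}.
\]
\end{thm}

\begin{rem}
We do not determine the exact exponent in the other divisible cases. Nor do we determine the leading constant when $r\nmid k$, and in particular we do not know whether \eqref{eq:LNPS} is asymptotically sharp for long tight cycles.
\end{rem}

\subsection*{Organisation}
Section \ref{sec:notation} fixes notation and records the tools that we use. Section \ref{sec:process} describes how the process behaves when tight cycles are glued together. In Section \ref{sec:outline} we outline the proofs and reduce our three theorems to lower and upper bounds, which are established in Sections \ref{sec:lower} and \ref{sec:upper} respectively.

\section{Notation and Preliminaries}\label{sec:notation}
Unless stated otherwise, $r\geq 3$ and $k\geq r+2$ are fixed and $H:=C_k^r$. Implicit constants may depend on $r$ and $k$, and logarithms without a base are natural. We take $V(H)=\ZZ_k$, with edges $I_t:=\{t,\ldots,t+r-1\}$ for $t\in\ZZ_k$. An $r$-graph is $r$\emph{-partite} if its vertices can be coloured with $r$ colours so that each edge receives every colour. The \emph{link} of a vertex $v$ in a $3$-graph is the graph formed by the pairs $uw$ for which $uvw$ is an edge.

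\subsection*{Near-cycles}
Let $\ell>r$. The \emph{windows} of a sequence $(v_1,\ldots,v_\ell)$ of vertices are the sets $F_t:=\{v_t,\ldots,v_{t+r-1}\}$, $t\in[\ell]$, with indices taken modulo $\ell$. The sequence is a \emph{weak near-cycle} of \emph{length} $\ell$ in an $r$-graph $G$ if $F_1,\ldots,F_{\ell-1}$ are edges of $G$. We call these its \emph{edges}. The remaining window $F_\ell$ is its \emph{closing set}, and may or may not belong to $G$. A \emph{near-cycle} is a weak near-cycle whose vertices are distinct. When no length is mentioned, the length is $k$.

One round of the $H$-process adds precisely the missing closing sets of near-cycles. Isolated vertices therefore play no role, and $M_H(n)$ is non-decreasing in $n$.

\subsection*{Tur\'an numbers}
We write $\ex(n,F)$ for the largest number of edges in an $n$-vertex $r$-graph with no copy of $F$. Erd\H{o}s \cite{Erd} proved that $\ex(n,F)=o(n^r)$ whenever $F$ is $r$-partite. Fang \cite[Theorem 1.1]{Fang} proved that for all $r\geq 3$ and $s\geq 2$,
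\begin{equation}\label{eq:Fang}
\ex(n,C^r_{rs})=O\left(n^{r-1+\frac{2(r-1)^2\log s}{rs}}\right).
\end{equation}

\subsection*{The local lemma}
The following is obtained from the general Lov\'asz Local Lemma \cite[Lemma 5.1.1]{AS} by assigning to each event twice its probability.

\begin{lem}\label{lem:LLL}
Consider finitely many events, each determined by a set of at most $q$ members of a family of independent random variables. Suppose that for each variable, the probabilities of the events involving it sum to at most $1/(4q)$. Then with positive probability none of the events occurs.
\end{lem}

\subsection*{Behrend sets}
Call an equation $c_1b_1+\dots+c_mb_m=0$ $K$\emph{-convex} if the $c_i$ are non-zero integers with $\sum c_i=0$ and $\sum|c_i|\leq K$, and one of them differs in sign from all the others. For $m=3$ the sign condition is automatic. We use Behrend's construction \cite{Beh} in the following standard form (see \cite{Ruz}).

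\begin{lem}\label{lem:Behrend}
Fix $K\in\NN$. For every large prime $p$ there is a set $B\subseteq\ZZ_p$ with $|B|\geq pe^{-O_K(\sqrt{\log p})}$ in which every $K$-convex equation has only constant solutions.
\end{lem}

The parabola $s(b):=(b,b^2)\in\ZZ_p^2$ is a classical Sidon set \cite{ET}. Restricting it to a Behrend set excludes further equations, an idea due to Ruzsa \cite{Ruz}.

\begin{lem}\label{lem:Sidon}
Let $B$ be as in Lemma \ref{lem:Behrend} with $p>K$, and let $c,c'$ be non-zero integers with $|c|,|c'|\leq K/6$. Suppose that $b_1,\ldots,b_4\in B$ satisfy
\[
c\,(s(b_1)-s(b_2))=c'(s(b_3)-s(b_4))\neq 0.
\]
Then $|c|=|c'|$. Moreover, if $c=c'$ then $b_1=b_3$.
\end{lem}

\begin{proof}
The first coordinates give $c(b_1-b_2)=c'(b_3-b_4)\neq 0$. Dividing the second coordinates by the first yields $b_1+b_2=b_3+b_4$. Hence
\[
2cb_1=(c+c')b_3+(c-c')b_4.
\]
For $c=c'$ this says that $b_1=b_3$. For $|c|\neq|c'|$ it is a $K$-convex equation, so $b_3=b_4$, a contradiction.
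\end{proof}

\section{The tight cycle process}\label{sec:process}
To control the process we must be able to find all near-cycles. This section does so for $r$-graphs that are built from copies of $H$ in a tree-like way. We start with the role of divisibility.

\begin{obs}\label{obs:partite}
If $(v_1,\ldots,v_k)$ is a weak near-cycle in an $r$-partite $r$-graph, then $r$ divides $k$, and $v_t$ and $v_{t'}$ have the same colour exactly when $t\equiv t'\pmod r$.
\end{obs}

\begin{proof}
Any $r$ consecutive terms of $v_1,\ldots,v_{k+r-2}$ form an edge. So two terms of this sequence have the same colour exactly when their indices agree modulo $r$. As $r\geq3$, the sequence includes the term $v_{k+1}=v_1$.
\end{proof}

Next we consider a single cycle.

\begin{lem}\label{lem:single}
If $H$ contains a near-cycle of length $\ell$, then $\ell=k$ and the near-cycle lists the vertices of $H$ in cyclic order, in one of the two directions. In particular, its closing set is the remaining edge of $H$.
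\end{lem}

\begin{proof}
For $1\leq d\leq k-1$ we have $|I_t\setminus I_{t+d}|=\min\{d,k-d,r,k-r\}$. Since $k\geq r+2$, two edges of $H$ share exactly $r-1$ vertices only if they are consecutive. The edges $F_1,\ldots,F_{\ell-1}$ of the near-cycle are distinct, so after rotating or reflecting $H$ we have $F_t=I_t$ for $t\in[\ell-1]$. These edges cover $\min\{k,\ell+r-2\}$ vertices, which equals $\ell$ only if $\ell=k$. Considering $F_t\setminus F_{t+1}$ and $F_{t+1}\setminus F_t$ for $t\in[k-2]$ now shows that $v_t=t$ for all $t$.
\end{proof}

Let $G$ be an $r$-graph and $Z$ a copy of $H$. If $V(G)\cap V(Z)=e$ for a common edge $e$ of $G$ and $Z$, we say that $G\cup Z$ arises from $G$ by \emph{gluing} $Z$ along $e$. The following lemma fails for graph cycles, and all of our constructions rely on it.

\begin{lem}\label{lem:glue}
If $Z$ is glued to $G$ along $e$, then every near-cycle in $G\cup Z$ lies in $G$ or in $Z$.
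\end{lem}

\begin{proof}
Call the vertices of $V(G)\setminus e$ \emph{old} and those of $V(Z)\setminus e$ \emph{new}. It suffices to rule out a near-cycle $(v_1,\ldots,v_k)$ with vertices of both kinds. A \emph{gap} is a possibly empty run of cyclically consecutive terms from $e$, flanked by an old vertex on one side and a new vertex on the other. There are at least two gaps, and they are disjoint.

No edge contains both an old and a new vertex. Hence a window containing a gap and its two flanking vertices must be the closing set. A gap of size at most $r-3$ would give two such windows. So every gap has size at least $r-1$, except that $(v_1,\ldots,v_{r-2})$ may be a gap. This gives $2r-3\leq|e|=r$.

Therefore $r=3$, and the only gaps are $(v_1)$ and $(v_t,v_{t+1})$ for some $3\leq t\leq k-2$, where $e=\{v_1,v_t,v_{t+1}\}$. Passing to the near-cycle $(v_1,v_k,\ldots,v_2)$ if necessary, we may assume that $v_2,\ldots,v_{t-1}$ are new. As $e$ is an edge of $Z$, the sequence $(v_1,\ldots,v_{t+1})$ is then a near-cycle of length $t+1<k$ in $Z$. This contradicts Lemma \ref{lem:single}.
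\end{proof}

An $H$\emph{-tree} is an $r$-graph obtained from a copy of $H$ by finitely many gluings. The copies of $H$ used to build it are its \emph{blocks}.

\begin{lem}\label{lem:tree}
Every $H$-tree $T$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{tree:block} Every near-cycle in $T$ lists the vertices of a block in cyclic order.
\item\label{tree:weak} If $r\nmid k$, then every weak near-cycle in $T$ is a near-cycle.
\item\label{tree:link} If $r=3$, then the link of every vertex is a tree.
\end{enumerate}
\end{lem}

\begin{proof}
Part \ref{tree:block} follows from Lemmas \ref{lem:single} and \ref{lem:glue} by induction on the number of blocks. For \ref{tree:link}, note that each link in $C_k^3$ is a path. A gluing along an edge containing $v$ adds to the link of $v$ a path that meets it in just one edge and its two endpoints, so the link remains a tree.

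For \ref{tree:weak}, by Observation \ref{obs:partite} it is enough to show that $T[W]$ is $r$-partite whenever $|W|<k$. We again induct on the number of blocks. Deleting a vertex from $H$ leaves a tight path, which is $r$-partite. Now let $T$ arise from an $H$-tree $T'$ by gluing $Z$ along $e$. If $W$ contains no edge of $T'$ or no edge of $Z$, we are done by induction. Otherwise $|W\cap V(Z)|\geq r$, so
\[
|W\setminus V(T')|\geq r-|W\cap e|=|e\setminus W|.
\]
Thus $W':=(W\cap V(T'))\cup e$ has size at most $|W|$. By the same argument, so does $W'':=(W\cap V(Z))\cup e$. By induction $T'[W']$ and $Z[W'']$ are $r$-partite. Both colourings use all $r$ colours on $e$, so after permuting colours they agree on $e$. Together they colour $T[W]$.
\end{proof}

We will mostly use one particular family of $H$-trees.

\begin{dfn}\label{def:chain}
Take distinct vertices $y_i$ and $x_{i,j}$ for $i\in\ZZ$ and $j\in[k-r-1]$. Let $Z_i$ be the copy of $H$ with cyclic order
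\[
(y_i,y_{i+1},\ldots,y_{i+r},x_{i,1},\ldots,x_{i,k-r-1}).
\]
The \emph{infinite chain} is $\bigcup_{i\in\ZZ}Z_i$, and the edges $e_i:=\{y_i,\ldots,y_{i+r-1}\}$ are its \emph{hinges}. The \emph{chain of length} $\tau$ is $Z_0\cup\dots\cup Z_{\tau-1}$, and its \emph{ends} are $e_0$ and $e_\tau$.
\end{dfn}

The block $Z_i$ contains the hinges $e_i$ and $e_{i+1}$, and each of its other edges contains some $x_{i,j}$. Every vertex lies in at most $r+1$ blocks. A chain of finite length is an $H$-tree, and can be built by gluings starting from either end. In particular, Lemma \ref{lem:tree}\ref{tree:block} and \ref{tree:weak} also hold for the infinite chain.

\section{Proof outline}\label{sec:outline}
Long running times are usually obtained from sequences of copies of $H$ in which each completed copy triggers the next. This method was introduced in \cite{BPRS,Mat} and developed in \cite{BKPS,FMS3}. We use it in the following form.

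\begin{dfn}\label{def:track}
A \emph{track} in an $r$-graph $G$ is a connected graph $Q$ with $V(Q)\subseteq E(G)$, together with a copy $Z_{gg'}\subseteq G$ of $H$ for each edge $gg'$ of $Q$, such that
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $E(Z_{gg'})\cap V(Q)=\{g,g'\}$ for all $gg'\in E(Q)$;
\item\label{T2} every near-cycle in $G$ lies in one of the copies $Z_{gg'}$.
\end{enumerate}
\end{dfn}

\begin{lem}\label{lem:track}
If an $r$-graph $G$ on at most $n$ vertices has a track of diameter $d$, then $M_H(n)\geq d$.
\end{lem}

\begin{proof}
Let $g_0\in V(Q)$ be at distance $d$ from some vertex of $Q$. Obtain $G_0$ from $G$ by deleting the edges in $V(Q)\setminus\{g_0\}$. We show by induction on $t$ that the $H$-process on $G_0$ satisfies
\[
E(G_t)=E(G_0)\cup\{g\in V(Q):\dist_Q(g_0,g)\leq t\},
\]
which proves the lemma. Suppose that this holds for $t$. If $g$ is at distance $t+1$ from $g_0$, it has a neighbour $g'$ at distance $t$. By \ref{T1} we have $Z_{gg'}-g\subseteq G_t$, so $g$ is added at time $t+1$.

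Conversely, an edge added at time $t+1$ closes a near-cycle in $G_t\subseteq G$. By \ref{T2} and Lemma \ref{lem:single}, it is the only edge of some $Z_{gg'}$ that is missing from $G_t$. It is therefore one of $g$ and $g'$, and the other is at distance at most $t$ from $g_0$.
\end{proof}

By Lemma \ref{lem:tree}\ref{tree:block} the hinges of a chain form a track, which already gives a linear lower bound. The difficulty is to fold a much longer chain onto $n$ vertices without creating further near-cycles. We do this in three ways.

\begin{thm}[Lower bound part]\label{thm:lower}
Let $r\geq 3$ and $k\geq r+2$. For every large $n$ there is an $r$-graph on at most $n$ vertices with a track whose diameter is at least
\begin{enumerate}
\item\label{lower1} $\Omega(n^r)$, if $r\nmid k$;
\item\label{lower2} $\Omega(n^{r-1+(r-2)/(k-2)})$, for any such $r$ and $k$;
\item\label{lower3} $n^{5/2}e^{-O(\sqrt{\log n})}$, if $r=3$ and $k=6$.
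\end{enumerate}
\end{thm}

For part \eqref{lower1} we split the vertices of the infinite chain into $r$ classes and wrap each class around with its own period. The periods are pairwise coprime, so a hinge reappears only after their product. We borrow this device from Grohe, Lichter, Neuen and Schweitzer \cite{GLNS}, who compressed the rows of a grid with coprime periods to slow down the Weisfeiler--Leman algorithm. It works here because Lemma \ref{lem:tree}\ref{tree:weak} controls even degenerate near-cycles.

For part \eqref{lower2} we fold the chain at random, as was done for graph cliques in \cite{BPRS}, and analyse the outcome with the local lemma. Part \eqref{lower3} is the most delicate. There the chain has many degenerate near-cycles, and we use Lemmas \ref{lem:Behrend} and \ref{lem:Sidon} to stop them from turning into genuine ones.

For the upper bounds we select edges that are added at well-separated times, and show that they form a sparse $r$-graph.

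\begin{thm}[Upper bound part]\label{thm:upper}
Let $r\geq3$ and $k\geq r+2$.
\begin{enumerate}[label=(\roman*)]
\item\label{upper1} We have $M_H(n)\leq 2\ex(n,H)$.
\item\label{upper2} If $r=3$ and $k=6$, then $M_H(n)\leq\binom n2(2\sqrt n+1)+2$.
\end{enumerate}
\end{thm}

Our main results follow quickly from these two statements.

\begin{proof}[Proof of Theorems \ref{thm:main}, \ref{thm:divisible} and \ref{thm:six}]
The case $k=r+1$ of Theorem \ref{thm:main} is the result of \cite{EJKL,HL} that $M_{K_{r+1}^r}(n)=\Theta(n^r)$, so let $k\geq r+2$. Lemma \ref{lem:track} and the three parts of Theorem \ref{thm:lower} give the lower bounds in the three theorems. If $r\nmid k$, the matching upper bound is trivial. If $r\mid k$, then $H$ is $r$-partite, so Theorem \ref{thm:upper}\ref{upper1} and the theorem of Erd\H{o}s give $M_H(n)=o(n^r)$. This proves Theorem \ref{thm:main}. Using \eqref{eq:Fang} with $s=k/r$ instead gives the upper bound in Theorem \ref{thm:divisible}. Finally, Theorem \ref{thm:upper}\ref{upper2} gives the upper bound in Theorem \ref{thm:six}.
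\end{proof}

\section{Lower bounds}\label{sec:lower}
The three parts of Theorem \ref{thm:lower} are proved independently of one another.

\subsection*{Proof of part \eqref{lower1}}
Suppose that $r\nmid k$. In the infinite chain, say that $y_i$ and $x_{i,j}$ have \emph{position} $i$ and \emph{label} $i\bmod r$. Positions within a block differ by at most $r$, and a hinge has one vertex of each label. Put $P:=r(k+2)$, and let $\sigma$ be the automorphism of the chain given by $y_i\mapsto y_{i+P}$ and $x_{i,j}\mapsto x_{i+P,j}$. It preserves labels.

Let $m_0,\ldots,m_{r-1}$ be distinct primes. For each label $c$ and each vertex $v$ with that label, identify all the vertices $\sigma^{zm_c}(v)$, $z\in\ZZ$. Let $\varphi$ be the quotient map and $G$ the image of the infinite chain. Identified vertices have the same position modulo $P$, so $\varphi$ is injective on every block. Moreover,
\[
|V(G)|=(k-r)(k+2)(m_0+\dots+m_{r-1}).
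\]
By Bertrand's postulate we may choose all the $m_c$ of order $n$ with $|V(G)|\leq n$. Then $N:=Pm_0\cdots m_{r-1}=\Omega(n^r)$.

Clearly $\varphi(e_i)$ and $\varphi(Z_i)$ depend only on $i$ modulo $N$. Conversely, suppose that $\varphi(e_i)=\varphi(e_j)$. Comparing positions modulo $P$ gives $j=i+zP$ for some $z\in\ZZ$, and $\varphi(y_{i+t})=\varphi(y_{j+t})$ for $0\leq t<r$. Thus every $m_c$ divides $z$, and $i\equiv j\pmod N$.

Let $Q$ be the cycle on the $N$ distinct edges $\varphi(e_i)$, $i\in\ZZ_N$, and assign $\varphi(Z_i)$ to the pair $\varphi(e_i)\varphi(e_{i+1})$. Its diameter is $\lfloor N/2\rfloor$. Property \ref{T1} holds because no $x$-vertex is identified with a $y$-vertex. The next claim gives \ref{T2} and so completes the proof of part \eqref{lower1}.

\begin{clm}
Every near-cycle $(w_1,\ldots,w_k)$ in $G$ lies in $\varphi(Z_i)$ for some $i$.
\end{clm}

\begin{proof}
Any two cyclically consecutive terms lie in $r-1\geq2$ windows, and hence in an edge of the near-cycle. In particular, their positions differ by at most $r$ modulo $P$. We can thus choose vertices $u_1,\ldots,u_k$ of the chain and integers $z_1,\ldots,z_k$ such that
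\[
w_t=\varphi(\sigma^{z_t}(u_t))\qquad\text{for all }t\in[k],
\]
and the positions of $u_t$ and $u_{t+1}$ differ by at most $r$ for $t<k$. The positions of any two of the $u_t$ then differ by at most $rk$.

Let $F$ be an edge of the near-cycle, and choose an edge $f$ of the chain with $\varphi(f)=F$. For $w_t\in F$, the vertex of $f$ mapped to $w_t$ has the form $\sigma^{z(F,t)}(u_t)$. Here $z(F,t)\equiv z_t\pmod{m_c}$, where $c$ is the label of $u_t$. If also $w_{t'}\in F$, then comparing positions gives
\[
P\,|z(F,t)-z(F,t')|\leq r+rk<P.
\]
So $z(F,t)$ does not depend on $t$. This has two consequences. Firstly, $\{u_t:w_t\in F\}$ is a shift of $f$ and therefore an edge, so $(u_1,\ldots,u_k)$ is a weak near-cycle in the chain. Secondly,
\begin{equation}\label{eq:labels}
z_t\equiv z_{t'}\pmod{m_c}\quad\text{if $w_t,w_{t'}\in F$ and $u_t,u_{t'}$ both have label $c$.}
\end{equation}

By Lemma \ref{lem:tree}\ref{tree:weak} and \ref{tree:block}, the sequence $(u_1,\ldots,u_k)$ lists some block $Z_i$ in cyclic order. The vertices of $Z_i$ with label $i\bmod r$ form the cyclic interval $y_{i+r},x_{i,1},\ldots,x_{i,k-r-1},y_i$, and every other label occurs exactly once. Applying \eqref{eq:labels} to consecutive vertices of this interval, we see that for each $c$ the residue $z_t\bmod m_c$ is the same for all $u_t$ of label $c$. By the Chinese remainder theorem there is a single integer $z$ with $w_t=\varphi(\sigma^z(u_t))$ for all $t$. Hence the near-cycle lies in $\varphi(Z_{i+zP})$.
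\end{proof}

\subsection*{Proof of part \eqref{lower2}}
Set $\theta:=r-1+\frac{r-2}{k-2}<r$ and $\tau:=\lfloor\varepsilon n^\theta\rfloor$, where $\varepsilon>0$ is a small constant. Let $T$ be the chain of length $\tau$, and choose the values of a map $\varphi:V(T)\to[n]$ independently and uniformly at random.

A \emph{pattern} consists of distinct edges $f_1,\ldots,f_{k-1}$ of $T$ and a \emph{non-injective} map $\psi:f_1\cup\dots\cup f_{k-1}\to\ZZ_k$ with $\psi(f_t)=I_t$ for all $t\in[k-1]$. Its vertices and components are those of the $r$-graph formed by $f_1,\ldots,f_{k-1}$. As $\psi$ is surjective, a pattern has at least $k+1$ vertices.

\begin{clm}\label{clm:pattern}
A pattern with $v$ vertices and $c$ components satisfies $v-k\geq(c-1)\theta$.
\end{clm}

\begin{proof}
If some component has at least $k$ vertices, then $v-k\geq(c-1)r$ and we are done. Otherwise, no component is mapped onto $\ZZ_k$ by $\psi$. Any $m$ distinct edges of $H$ that do not cover $\ZZ_k$ are distinct intervals in a linear order, so they cover at least $m+r-1$ vertices. A component with $m$ edges therefore has at least $m+r-1$ vertices. Summing over the components and using $c-1\leq k-2$, we obtain
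\[
v-k\geq c(r-1)-1=(c-1)(r-1)+(r-2)\geq(c-1)\theta.\qedhere
\]
\end{proof}

We wish to avoid the following events:
\begin{enumerate}[label=(\Alph*)]
\item\label{badA} $\varphi(u)=\varphi(u')$, for distinct vertices $u,u'$ of a common block;
\item\label{badB} $\varphi(f)=\varphi(f')$, for distinct edges $f,f'$ of $T$;
\item\label{badC} $\varphi$ is constant on every fibre of $\psi$, for a pattern $(f_1,\ldots,f_{k-1},\psi)$.
\end{enumerate}
Each of them is determined by the values of $\varphi$ on at most $rk$ vertices. Fix $u\in V(T)$, and recall that $T$ has $O(\tau)$ edges and bounded maximum degree.

The vertex $u$ is involved in $O(1)$ events of type \ref{badA}, and in $O(1)$ events of type \ref{badB} with $f\cap f'\neq\emptyset$. Each of these has probability $O(1/n)$. It is involved in $O(\tau)$ further events of type \ref{badB}, each of probability $O(n^{-r})$. Finally, $u$ lies in $O(\tau^{c-1})$ patterns with $c$ components. The event \ref{badC} for a pattern with $v$ vertices has probability $n^{k-v}$. This is at most $1/n$, and by Claim \ref{clm:pattern} it is also at most $n^{-(c-1)\theta}$. The probabilities of the events involving $u$ thus sum to
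\[
O\left(\frac1n+\frac{\tau}{n^r}+\sum_{c=2}^{k-1}\left(\frac{\tau}{n^\theta}\right)^{c-1}\right)=O(\varepsilon)+o(1).
\]
For small $\varepsilon$ and large $n$, Lemma \ref{lem:LLL} provides a map $\varphi$ for which none of the events occurs.

Let $G:=\varphi(T)$. Since \ref{badA} and \ref{badB} are avoided, each $\varphi(Z_i)$ is a copy of $H$, and the path $\varphi(e_0),\ldots,\varphi(e_\tau)$ with these copies satisfies \ref{T1}. To check \ref{T2}, let $(w_1,\ldots,w_k)$ be a near-cycle in $G$. Let $f_1,\ldots,f_{k-1}$ be the edges of $T$ mapped to its edges, and define $\psi$ on their union by $\varphi(u)=w_{\psi(u)}$. Since \ref{badC} is avoided, $\psi$ is injective. So $(\psi^{-1}(1),\ldots,\psi^{-1}(k))$ is a near-cycle in $T$, and it lies in a block by Lemma \ref{lem:tree}\ref{tree:block}. We have found a track of diameter $\tau$, as required.

\subsection*{Proof of part \eqref{lower3}}
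For the rest of this section $H=C_6^3$. We first build a $3$-graph $U$ of constant size with integer weights on its vertices. We then replace each vertex by a copy of $\ZZ_p^2$, and lift each block of $U$ in $p^{5-o(1)}$ ways according to the weights. The following operation will be used twice.

\begin{obs}\label{obs:cut}
Suppose that a chain of length $60$ is attached to a $3$-graph by identifying its ends with edges of that $3$-graph, all its other vertices being new. Let $W$ be a set of at most six vertices. Each vertex lies in at most four of the blocks $Z_3,\ldots,Z_{56}$, so one of these, say $Z_i$, is disjoint from $W$. We \emph{cut the chain away from} $W$ by keeping only the \emph{initial part} $Z_0\cup\dots\cup Z_{i-1}$ and the \emph{final part} $Z_{i+1}\cup\dots\cup Z_{59}$, and giving each part its own copies of $y_{i+1}$ and $y_{i+2}$. This does not affect the edges inside $W$. Each of the two parts can then be built by successive gluings, starting from the corresponding end.
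\end{obs}

Take three disjoint chains of length $60$. For $c\in\{0,1,2\}$, identify the vertices $y_c$ and $y_{60+c}$ of all three chains to a single vertex $o_c$. Call the resulting $3$-graph $U$, the edge $o:=\{o_0,o_1,o_2\}$ its \emph{base}, and the three chains its \emph{loops}. The colouring given by $\chi(y_i):=i\bmod3$ and $\chi(x_{i,j}):=(i+j)\bmod 3$ shows that $U$ is $3$-partite. Two edges of a block are \emph{opposite} if they are disjoint.

\begin{clm}\label{clm:weights}
There are non-zero integers $\lambda(v)$, $v\in V(U)$, and distinct integers $\kappa_0,\kappa_1,\kappa_2$ such that the edge weights $\mu(f):=\sum_{v\in f}\lambda(v)$ satisfy the following.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} Hinges have non-zero weight, and distinct edges of non-zero weight have distinct values of $|\mu|$.
\item\label{W2} In each block, the weights of the three pairs of opposite edges have signs $(+,+)$, $(+,-)$ and $(+,0)$, in some order.
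\item\label{W3} For each edge $f$ and each colour $c$ we have $\kappa_c\mu(f)\neq\sum_{v\in f}\kappa_{\chi(v)}\lambda(v)$.
\end{enumerate}
\end{clm}

\begin{proof}
Let $D$ be a large integer, and give the $y$-vertices of $U$ distinct weights of the form $2^jD$ with $j\in\NN$. The weights of the hinges are then distinct positive multiples of $D$. We treat the blocks one at a time. Suppose that the hinges $e_i,e_{i+1}$ of a block $Z_i$ have weights $h,h'$. Choose an integer $\omega$ strictly between $h$ and $h'$, and set
\[
\lambda(x_{i,1}):=-\lambda(y_{i+2})-\lambda(y_{i+3}),\qquad\lambda(x_{i,2}):=\omega-\lambda(y_i)-\lambda(y_{i+1}).
\]
In cyclic order, the edges of $Z_i$ now have weights
\[
h,\quad h',\quad 0,\quad \omega-h,\quad \omega-h',\quad \omega,
\]
which gives \ref{W2}. We also need $\lambda(x_{i,2})\neq0$, and that $\omega$, $|\omega-h|$ and $|\omega-h'|$ differ from each other and from the absolute values of all edge weights fixed so far. The number of values of $\omega$ excluded by this is bounded independently of $D$. So a valid choice exists when $D$ is large, and \ref{W1} follows.

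Finally let $(\kappa_0,\kappa_1,\kappa_2):=(0,1,R)$. If the vertex of colour $c$ in an edge has weight $\lambda_c$, then \ref{W3} asks that
\[
\lambda_1+R\lambda_2,\qquad (R-1)\lambda_2-\lambda_0\qquad\text{and}\qquad\lambda_1-R(\lambda_0+\lambda_1)
\]
are non-zero. None of these is the zero polynomial in $R$, so any large integer $R$ will do.
\end{proof}

Fix these weights, and fix $K$ sufficiently large in terms of them. Let $p$ be a large prime, let $B\subseteq\ZZ_p$ be given by Lemma \ref{lem:Behrend}, and put $\Gamma:=\ZZ_p^2$. For $z=(z_0,z_1,z_2)\in\Gamma^3$, let $\Lambda(z)\in\ZZ_p$ be the first coordinate of $\kappa_0z_0+\kappa_1z_1+\kappa_2z_2$. A \emph{state} is a pair $\xi=(z,b)$ with
\[
z\in\Gamma^3,\qquad z_0+z_1+z_2=0,\qquad\Lambda(z)\in B,\qquad b\in B.
\]
We also regard a state as the map $V(U)\to V(U)\times\Gamma$ given by
\[
\xi(v):=\left(v,\;z_{\chi(v)}+\lambda(v)s(b)\right),
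\]
and we call the second entry of $\xi(v)$ its \emph{value}. For any edge $f$ of $U$, the three values on $\xi(f)$ sum to $\mu(f)s(b)$. If $\mu(f)\neq0$, then $\xi(f)$ therefore determines $b$, and hence $\xi$.

The vectors $z\in\Gamma^3$ with $z_0+z_1+z_2=0$ and $\Lambda(z)=0$ form a $3$-dimensional space over $\ZZ_p$. Let $\rho^1,\rho^2,\rho^3$ be a basis of it, and note that $\xi\pm\rho^j:=(z\pm\rho^j,b)$ is a state whenever $\xi=(z,b)$ is. For a state $\xi$ and $j\in[3]$, the \emph{lifted loop} $(\xi,j)$ is the image of the $j$th chain under $\xi$, except that its last three vertices $y_{60+c}$ are sent to $(\xi+\rho^j)(o_c)$. It thus leads from the edge $\xi(o)$ to the edge $(\xi+\rho^j)(o)$. The images of its blocks are copies of $H$, which we call \emph{lifted blocks}. Let $G^*$ be the union of all lifted loops.

\begin{lem}\label{lem:lifted}
Every near-cycle in $G^*$ lies in a lifted block.
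\end{lem}

\begin{proof}
Let $(v_1,\ldots,v_6)$ be a near-cycle in $G^*$ with edges $F_1,\ldots,F_5$, and write $v_t=(u_t,w_t)\in V(U)\times\Gamma$. Then $(u_1,\ldots,u_6)$ is a weak near-cycle in $U$, with edges $f_1,\ldots,f_5$ say. Cutting the three loops away from $\{u_1,\ldots,u_6\}$ gives an $H$-tree $T$ that contains this weak near-cycle.

For each vertex $v\notin o$ in the final part of the $j$th loop, relabel $\{v\}\times\Gamma$ by adding $\rho^j_{\chi(v)}$ to all values. In the new coordinates, the final part of the lifted loop $(\xi,j)$ is given by the map $\xi+\rho^j$, and its initial part is still given by $\xi$. We can therefore write
\[
F_t=\xi_t(f_t)\quad\text{for some states }\xi_t=(z^t,b_t),\quad t\in[5].
\]
It suffices to show that $(u_1,\ldots,u_6)$ lists a block in cyclic order and that a single state maps $u_t$ to $v_t$ for all $t$. Put $\mu_t:=\mu(f_t)$ and $s_t:=s(b_t)$. Since $w_t+w_{t+1}+w_{t+2}=\mu_ts_t$ for $t\in[5]$, we have
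\begin{equation}\label{eq:pinch}
w_4-w_1=\mu_2s_2-\mu_1s_1=\mu_4s_4-\mu_5s_5.
\end{equation}
By Observation \ref{obs:partite}, the only possible coincidences among the $u_t$ are $u_1=u_4$, $u_2=u_5$ and $u_3=u_6$.

We first show that, for any choice of the states $\xi_t$,
\begin{equation}\label{eq:corner}
b_2=b_4\quad\text{implies}\quad\xi_2=\xi_4.
\end{equation}
Suppose that $b_2=b_4$, and let $\alpha,\beta,\gamma$ be the colours of $u_4,u_5,u_3$ respectively. As $v_4\in F_2\cap F_4$, we have $z^4_\alpha=z^2_\alpha$. Hence $z^4_\beta=z^2_\beta+\delta$ and $z^4_\gamma=z^2_\gamma-\delta$ for some $\delta\in\Gamma$. Put $\Delta:=s_3-s_2$. From $v_3,v_4\in F_2\cap F_3$ and $v_5\in F_3\cap F_4$ we get
\[
z^3_\alpha=z^2_\alpha-\lambda(u_4)\Delta,\qquad z^3_\beta=z^2_\beta+\delta-\lambda(u_5)\Delta,\qquad z^3_\gamma=z^2_\gamma-\lambda(u_3)\Delta.
\]
Adding these gives $\delta=\mu_3\Delta$, so we are done if $\mu_3=0$. Otherwise, set $\nu:=\sum_{v\in f_3}\kappa_{\chi(v)}\lambda(v)$. The integers $A:=\kappa_\beta\mu_3-\nu$ and $A':=\kappa_\gamma\mu_3-\nu$ are distinct, and they are non-zero by \ref{W3}. The formulas above yield
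\[
\Lambda(z^3)-\Lambda(z^2)=A(b_3-b_2)\qquad\text{and}\qquad\Lambda(z^3)-\Lambda(z^4)=A'(b_3-b_2).
\]
Thus $(A'-A)\Lambda(z^3)-A'\Lambda(z^2)+A\Lambda(z^4)=0$. This is a $K$-convex equation in elements of $B$, so $\Lambda(z^3)=\Lambda(z^2)$ and hence $b_3=b_2$. Therefore $\Delta=0$ and $\delta=0$, proving \eqref{eq:corner}.

We now distinguish four cases.

\emph{Case 1: $u_1=u_4$.} Here $f_1=f_2$, $f_4=f_5$ and $w_1\neq w_4$, so \eqref{eq:pinch} reads
\[
\mu_2(s_2-s_1)=\mu_4(s_4-s_5)\neq0.
\]
Lemma \ref{lem:Sidon} gives $|\mu_2|=|\mu_4|\neq0$, and so $f_2=f_4$ by \ref{W1}. Then $\mu_2=\mu_4$, and the same lemma gives $b_2=b_4$. By \eqref{eq:corner} we obtain $F_2=F_4$, which is impossible.

\emph{Case 2: $u_1\neq u_4$, $u_2=u_5$ and $u_3=u_6$.} Here $f_1=f_5$ and $f_2=f_3=f_4$, and these two edges are different. Since $0\neq w_5-w_2=\mu_2(s_3-s_2)$, we have $\mu_2\neq0$. Now \eqref{eq:pinch} becomes
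\[
\mu_2(s_2-s_4)=\mu_1(s_1-s_5).
\]
Both sides must vanish. This is clear if $\mu_1=0$, and otherwise follows from \ref{W1} and Lemma \ref{lem:Sidon}. So $b_2=b_4$, and \eqref{eq:corner} again gives the contradiction $F_2=F_4$.

\emph{Case 3: $u_1\neq u_4$, and exactly one of $u_2=u_5$ and $u_3=u_6$ holds.} The edges $f_1,f_2,f_4,f_5$ form a $4$-cycle in the link of the repeated vertex. This contradicts Lemma \ref{lem:tree}\ref{tree:link} for $T$.

\emph{Case 4: the $u_t$ are distinct.} By Lemma \ref{lem:tree}\ref{tree:block} they list a block in cyclic order. Both $f_1,f_4$ and $f_2,f_5$ are pairs of opposite edges, so $\mu_1+\mu_4=\mu_2+\mu_5$. The first coordinate of \eqref{eq:pinch} gives
\[
\mu_1b_1+\mu_4b_4-\mu_2b_2-\mu_5b_5=0.
\]
By \ref{W2}, at most one coefficient is zero. Up to order and an overall sign, the non-zero coefficients have signs $(+,+,+,-)$ or $(+,+,-)$. The equation is therefore $K$-convex, and all $b_t$ with $t\in\{1,2,4,5\}$ and $\mu_t\neq0$ are equal.

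Suppose that $\mu_t=0$ for some $t\in\{1,2,4,5\}$, and let $t'$ be such that $\{t,t'\}$ is $\{1,2\}$ or $\{4,5\}$. The triples $F_t$ and $\xi_{t'}(f_t)$ share two vertices, and the values on each sum to zero. They thus coincide, and we may replace $\xi_t$ by $\xi_{t'}$. So we can assume that $b_1=b_2=b_4=b_5$.

Two states with the same $b$ that agree on two vertices of different colours are equal. Hence $\xi_1=\xi_2$ and $\xi_4=\xi_5$, whilst $\xi_2=\xi_4$ by \eqref{eq:corner}. As $F_1\cup F_4$ contains all six vertices, $v_t=\xi_1(u_t)$ for every $t$.
\end{proof}

It remains to extract a long track. The states fall into $|B|^2$ classes according to $(\Lambda(z),b)$, and each class is a translate of the span of $\rho^1,\rho^2,\rho^3$. Following a Hamilton path in the grid $[p]^3$, list the $p^3$ states of each class so that consecutive states differ by some $\pm\rho^j$. For each consecutive pair $\{\xi,\xi+\rho^j\}$, \emph{select} the lifted loop $(\xi,j)$. Let $G'\subseteq G^*$ be the union of the selected loops.

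The edges $\xi(o)$ are distinct for distinct states. Every other edge of $U$ belongs to just one loop, and if its weight is non-zero then each of its lifts belongs to just one lifted loop. By \ref{W1}, the lifted hinges of the selected loops therefore form $|B|^2$ disjoint paths of length $60(p^3-1)$, in which consecutive hinges lie in a common selected block. These blocks satisfy \ref{T1}. Furthermore, each lifted block has three edges of non-zero weight that are not hinges, and these lie in no other lifted block. A near-cycle omits only one edge of its block. Lemma \ref{lem:lifted} thus shows that every near-cycle in $G'$ lies in a selected block.

Finally we link the paths, as in \cite{BKPS,FMS3}. Order them arbitrarily, and join the last hinge of each path to the first hinge of the next by a chain of length $60$ whose vertices outside its ends are new. Let $G$ be the resulting $3$-graph. All the hinges now form a single path $Q$, and \ref{T1} still holds. Given a near-cycle in $G$, cut each linking chain away from its vertex set. What remains is obtained from $G'$ by gluings. By Lemma \ref{lem:glue}, the near-cycle lies in $G'$ or in a block of a linking chain. This verifies \ref{T2}.

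The $3$-graph $G$ has $O(p^2+|B|^2)=O(p^2)$ vertices, and $Q$ has diameter at least $|B|^2p^3\geq p^5e^{-O(\sqrt{\log p})}$. Choosing a prime $p$ of order $\sqrt n$ with $|V(G)|\leq n$ completes the proof of Theorem \ref{thm:lower}.

\section{Upper bounds}\label{sec:upper}
Throughout this section, $(G_t)_{t\geq0}$ is an $H$-process on $n$ vertices with running time $\tau$.

\subsection{Proof of part \ref{upper1} of Theorem \ref{thm:upper}}
This is the argument given for graphs in \cite[Proposition 1.6]{FMS3}. For each odd $t\leq\tau$, choose an edge added at time $t$. Suppose that the chosen edges contain a copy of $H$, whose latest edge is added at time $t$. Its other edges are present at time $t-2$, so the latest edge is present at time $t-1$, a contradiction. Hence $\tau/2\leq\ex(n,H)$.

\subsection{Proof of part \ref{upper2} of Theorem \ref{thm:upper}}
Let $H=C_6^3$ and $m:=\lfloor\tau/3\rfloor$. For $i\in[m]$ choose an edge $g_i$ added at time $3i$. For $0\leq i\leq m$ let $S_i\subseteq G_{3i}$ be the $3$-graph with edges $g_1,\ldots,g_i$.

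Fix distinct vertices $a,a'$. For a $3$-graph $G$, let $L(G)$ be their \emph{common link}, that is, the graph of pairs $bc$ for which both $abc$ and $a'bc$ are edges of $G$. If $bcb'c'$ is a path in $L(G_t)$, then $(a,b,c,a',b',c')$ and $(a',b,c,a,b',c')$ are near-cycles in $G_t$. Their closing sets are $abc'$ and $a'bc'$. In other words,
\begin{equation}\label{eq:C4}
\text{the ends of a path of length $3$ in $L(G_t)$ are adjacent in $L(G_{t+1})$.}
\end{equation}
So the common link grows at least as fast as it would under the graph $C_4$-process. That process shortens paths by a factor of about three per round \cite[Lemma 4.1]{FMS1}, and on a long path it needs logarithmically many rounds. Here the edges of $L(S_m)$ arrive one at a time, and we show that the process keeps up with them with only a constant delay.

\begin{clm}\label{clm:oddpath}
For $0\leq i\leq m$, the ends of every path of odd length in $L(S_i)$ are adjacent in $L(G_{3i+2})$.
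\end{clm}

\begin{proof}
We use induction on $i$, the case $i=0$ being vacuous. The graph $L(S_i)$ has at most one edge outside $L(S_{i-1})$, namely $g_i\setminus\{a,a'\}$, and we may assume that the path uses it. Deleting this edge leaves two possibly trivial subpaths in $L(S_{i-1})$.

By induction, a subpath of odd length can be replaced by a single edge of $L(G_{3i-1})$. A subpath of positive even length can be replaced by two edges, by keeping its last edge and shortening the rest. No new vertices are used, so the original ends are joined by a path of length $1$, $3$ or $5$ in $L(G_{3i})$. At most two applications of \eqref{eq:C4} finish the proof.
\end{proof}

\begin{clm}\label{clm:sparse}
The graph $L(S_m)$ has at most $2n$ edges.
\end{clm}

\begin{proof}
Suppose that $L(S_m)$ contains an even cycle, and take the least $i$ for which $L(S_i)$ contains one. This cycle consists of the pair $bc=g_i\setminus\{a,a'\}$ and a path of odd length from $b$ to $c$ in $L(S_{i-1})$. By Claim \ref{clm:oddpath}, $bc$ is an edge of $L(G_{3i-1})$. Then $g_i\in E(G_{3i-1})$, contrary to the choice of $g_i$. Hence every bipartite subgraph of $L(S_m)$ is a forest. The claim follows, as some bipartite subgraph contains at least half of the edges.
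\end{proof}

Now let $d(bc)$ be the number of edges of $S_m$ containing the pair $bc$, and let $\bar d:=3m/\binom n2$ be the average of these numbers. Claim \ref{clm:sparse} holds for every choice of $\{a,a'\}$, so convexity and double counting give
\[
\binom n2\frac{\bar d(\bar d-1)}2\leq\sum_{bc}\binom{d(bc)}2\leq\binom n2\cdot2n.
\]
Therefore $\bar d\leq2\sqrt n+1$, and $\tau\leq3m+2\leq\binom n2(2\sqrt n+1)+2$. This completes the proof of Theorem \ref{thm:upper}.

\end{document}
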